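\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib,aps,prapplied]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Measuring the Casimir-Polder force from spin precession in a reflected dipole trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spin of an atom trapped in a beam reflected by a mirror measures the force exerted by that mirror. For linear incident polarization and a suitable bias field direction, opposite Zeeman states see two identical lattices a few nanometers apart. Their distance is fixed by the geometry, the wavelength and one atomic constant. It depends neither on the optical power nor on the reflection coefficients. The shift of the Zeeman splitting equals this distance times the mean force, whatever the atom-surface potential. We apply this result to $^{87}$Rb atoms 275 nm from a rotating gold mirror. For this platform, tunneling-time measurements are projected to give the Casimir-Polder (CP) coefficient $c_4$ to 10\% with a commercial power meter and to 1.7\% with a metrological one. With the same surface model and calibration errors, our analytical budget gives 0.7\% and 0.2\%. As in the tunneling proposal, these figures assume a clean, flat mirror of known refractive index.
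\end{abstract}

\maketitle

\section{Introduction}

Atom chips and nanophotonic traps hold atoms a few hundred nanometers from a solid. At this range the Casimir-Polder (CP) attraction \cite{Casimir1948} competes with the trapping forces, and its potential changes from $-c_3/z^3$ to the retarded form $-c_4/z^4$. Accurate measurements are needed to design such traps and to test the theory on real materials.

Existing measurements fall into three ranges of distance. Below 100 nm, atoms crossing nanogratings give $c_3$ to about 6\% \cite{Lepoutre2011} and ratios between species to 2\% \cite{Lonij2010}. Above 1 $\mu$m, the force has been obtained from the oscillations of a condensate \cite{Harber2005} and from lattice interferometry \cite{Balland2024}. Interferometers with much higher resolution have been proposed for such larger distances \cite{Wolf2007,Nemirovsky2023}; the shallow lattice of Ref.~\cite{Wolf2007} reaches down to 0.6 $\mu$m. In between, the potential has been probed by reflection on an evanescent wave \cite{Bender2010}, and the CP shift of a strontium line at 189 nm has recently been measured as $-15.8^{+1.7}_{-1.1}$ kHz \cite{Ton2026}.

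The closest work to ours is the proposal of Gerent \textit{et al.} \cite{Gerent2026}. Atoms are trapped in the fringes of a reflected beam \cite{Gillen2009} and carried toward the mirror by rotating it, and $c_4$ is inferred from their tunneling time. The projected uncertainty is 10\%, or 1.7\% with a NIST-calibrated detector. A lifetime compares the CP potential with an optical barrier, so the intensity error passes to $c_4$ with a factor of order one.

In this paper, we keep this rotation transport and change the observable. A trapped atom settles where the optical force balances the surface force. We prove that, along one particular axis, the vector light shift of the trapping beam is proportional to the optical force, with a purely geometric and atomic coefficient. The Zeeman frequency then gives the mean surface force with no calibration of the light intensity.

Several ingredients are known. Two interfering waves carry a transverse spin in quadrature with their intensity fringes \cite{Bekshaev2015}. Vector light shifts displace Zeeman states in lattices \cite{Deutsch1998}, tweezers \cite{Thompson2013,Spreeuw2020} and nanofiber traps \cite{Albrecht2016}, and they can be measured by differential Ramsey interferometry \cite{Wood2016}. Atoms split by a spin-dependent lattice have been used to measure forces \cite{Steffen2012}. Our contributions are the exact displacement for an arbitrary planar mirror, its use as an absolute measure of the surface force, and the resulting error budget. All numbers below are evaluated from the formulas given; we report no experiment or simulation.

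Section \ref{sec:method} derives the relation between frequency and force. In section \ref{sec:model} we choose a working point (\ref{sec:trap}) and relate the mean force to $c_4$ (\ref{sec:sens}). Section \ref{sec:exp} gives the uncertainty budget (\ref{sec:budget}) and examines the remaining shifts and losses (\ref{sec:other}).

\section{Spin precession method}\label{sec:method}

In this section we first compute the light shift above the mirror, and then deduce the Zeeman splitting of the trapped atoms.

The mirror fills $z<0$. A plane wave of wavenumber $k_0=2\pi/\lambda_0$ arrives along $\bm n_i=(\sin\theta,0,-\cos\theta)$ and leaves along $\bm n_r=(\sin\theta,0,\cos\theta)$. Its polarization is linear,
\begin{equation}
\bm e=\cos\gamma\,(0,1,0)+\sin\gamma\,(\cos\theta,0,\sin\theta),
\end{equation}
so that $\gamma=0$ is transverse electric (TE) and $\gamma=\pi/2$ is transverse magnetic (TM). We define the angle $\chi$ by
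\begin{equation}\label{eq:chi}
\sin\chi=\bm e\cdot\bm n_r=\sin\gamma\,\sin2\theta ,
\end{equation}
and take $|\chi|<\pi/2$. Then $\bm e=\cos\chi\,\bm t+\sin\chi\,\bm n_r$, where $\bm t$ is a unit vector orthogonal to $\bm n_r$. The bias magnetic field is applied along
\begin{equation}\label{eq:b}
\bm b=\bm n_r\times\bm t=\frac{\bm n_r\times\bm e}{\cos\chi}.
\end{equation}

The reflected wave is transverse, so its amplitude is $\rho\,\bm t+\rho'\bm b$ for some complex numbers $\rho=|\rho|e^{i\phi}$ and $\rho'$. We assume only that $\rho\neq0$, so that fringes exist. The mirror may be absorbing, layered or birefringent. With $q=2k_0\cos\theta$, the total field divided by the complex incident amplitude is
\begin{equation}
\bm E=(\cos\chi+\rho e^{iqz})\,\bm t+\rho'e^{iqz}\,\bm b+\sin\chi\,\bm n_r .
\end{equation}
The basis $(\bm t,\bm b,\bm n_r)$ is orthonormal and right-handed. Writing $\Phi=qz+\phi$, we find
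\begin{align}
|\bm E|^2&=1+|\rho|^2+|\rho'|^2+2|\rho|\cos\chi\cos\Phi,\label{eq:I}\\
S&\equiv\mathrm{Im}(\bm E^*\times\bm E)\cdot\bm b=2\,\mathrm{Im}(E_n^*E_t)\notag\\
&=2|\rho|\sin\chi\sin\Phi .\label{eq:S}
\end{align}
Hence
\begin{equation}\label{eq:optical}
S=-\frac{\tan\chi}{q}\,\partial_z|\bm E|^2 .
\end{equation}
The mirror has dropped out of this relation. The reason is that the reflected component along $\bm b$ neither interferes with the incident wave nor contributes to the spin along $\bm b$.

A ground-state alkali atom quantized along $\bm b$ has the light shift \cite{Grimm2000,LeKien2013}
\begin{equation}\label{eq:shift}
U_{m_F}=-U_i\left(|\bm E|^2+\eta\,g_Fm_F\,S\right).
\end{equation}
Here $U_i>0$ is the depth due to the incident wave alone, and $\eta$ measures the vector polarizability relative to the scalar one. For TM light the optical spin is parallel to $\bm b$, and Eq.~\eqref{eq:shift} contains the whole vector shift. For other polarizations, its components orthogonal to $\bm b$ add a second-order term which decreases as the inverse of the bias field, and which we neglect.

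We use the states $|F=1,m_F=\pm1\rangle$ of $^{87}$Rb, for which $g_F=-1/2$, and set $s=\eta g_F\tan\chi$. Since $\cos\Phi\pm s\sin\Phi=\sqrt{1+s^2}\cos(\Phi\mp\arctan s)$, Eqs.~\eqref{eq:I}, \eqref{eq:S} and \eqref{eq:shift} give
\begin{align}
U_{\pm1}(z)&=U_L(z\mp d),\label{eq:rigid}\\
U_L(z)&=-U_i\left(1+|\rho|^2+|\rho'|^2\right)-\frac V2\cos\Phi,\notag
\end{align}
with $V=4U_i|\rho|\cos\chi\sqrt{1+s^2}$ and
\begin{equation}\label{eq:d}
d=\frac{\lambda_0}{4\pi\cos\theta}\arctan\left(\eta g_F\tan\chi\right).
\end{equation}
The two states see the same lattice, translated by $\pm d$. The power, the reflectivity and the reflection phase set the depth and position of the lattice, but not $d$. This remains true if $U_i$ has a transverse profile $U_i(x,y)$. Diffraction corrections are treated in section \ref{sec:other}.

We now add a potential $W(\bm r)$ common to both states, which includes the surface and gravity. We call $f=\partial_zW$ the force toward the mirror. For $N$ atoms in one fringe, consider
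\begin{align}
H(\xi)={}&\sum_{l=1}^N\left[\frac{\bm p_l^2}{2m}+U_L(x_l,y_l,z_l-\xi)+W(\bm r_l)\right]\notag\\
&+H_{\rm int}.
\end{align}
The interaction $H_{\rm int}$ is translation invariant, and by rotational symmetry it is the same for $m_F=+1$ and $m_F=-1$. Apart from their Zeeman energy, the two polarized samples are therefore described by $H(\pm d)$.

Translating all atoms by $\xi$ removes $\xi$ from $U_L$ and turns $W$ into $W(x,y,z+\xi)$. The Hellmann-Feynman theorem \cite{Feynman1939} then gives $\partial_\xi\mathcal E=N\avg{f}_\xi$ for each eigenvalue $\mathcal E(\xi)$. Integrating from $-d$ to $d$, we obtain the splitting per atom between the two states:
\begin{equation}\label{eq:main}
h\nu=h\nu_B+2d\,\bar f,\qquad
\bar f=\frac1{2d}\int_{-d}^{d}\avg{f}_\xi\,\mathrm d\xi ,
\end{equation}
where $\nu_B$ is the splitting due to the bias field.

Equations \eqref{eq:d} and \eqref{eq:main} are our main result. They convert a frequency into the force averaged over the atomic density. We have used no harmonic or semiclassical approximation, no expansion in $W$ and no assumption on its form. The result holds for every motional level, and for the free energy at any temperature.

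The frequency $\nu$ is measured with a Ramsey sequence. A radio-frequency $\pi/2$ rotation takes $|m_F=0\rangle$ to an equal superposition of $|\pm1\rangle$, and a second one, after a time $T_R$, maps their relative phase onto the population of $|0\rangle$. The scalar and quadratic Zeeman shifts are common to both arms. Mean-field collisions add nothing to Eq.~\eqref{eq:main}. Indeed, the mean-field energy is quadratic in the population imbalance, so its slope at equal populations equals the slope of the chord between the two polarized samples.

Finally, we remove $\nu_B$ by interrogating the first three fringes at the same time and forming
\begin{equation}\label{eq:diff}
\Delta\nu=\nu_1-2\nu_2+\nu_3=\frac{2d}{h}\left(\bar f_1-2\bar f_2+\bar f_3\right).
\end{equation}
This combination rejects any shift that is constant or linear in the fringe index, including gravity, the bias field and its fluctuations.

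\section{Analytical model}\label{sec:model}

To compare with tunneling on equal terms, we adopt the surface model of Ref.~\cite{Gerent2026}. The potential is $-c_4/z^4$ with $c_4=2.1\times10^{-55}$ J\,m$^4$, and the mirror is gold, with $n=0.25846+6.9654i$ at $\lambda_0=1064$ nm for fields varying as $e^{-i\omega t}$.

\subsection{Trap parameters and expected signal}\label{sec:trap}

The D lines, of frequencies $\omega_1$ and $\omega_2$, give \cite{LeKien2013}
\begin{equation}\label{eq:eta}
\eta_D=\omega\,\frac{R/(2D_2)-1/D_1}{\omega_1/D_1+R\,\omega_2/D_2},\qquad D_j=\omega_j^2-\omega^2,
\end{equation}
where $R=1.99217(3)$ is the ratio of their line strengths \cite{Leonard2015}. With $(\omega,\omega_1,\omega_2)/2\pi=(281.76,\,377.11,\,384.23)$ THz, $\eta_D=-0.0216$. The core and the higher transitions reduce this by about 2\%, so that $\eta\simeq-0.021$.

For an isotropic mirror with Fresnel coefficients $r_s$ and $r_p$, projecting the reflected wave on $\bm e$ gives
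\begin{equation}\label{eq:rho}
\rho\cos\chi=r_s\cos^2\gamma-r_p\sin^2\gamma\cos2\theta .
\end{equation}
Here $r_s=(\cos\theta-w)/(\cos\theta+w)$ and $r_p=(n^2\cos\theta-w)/(n^2\cos\theta+w)$, with $w=\sqrt{n^2-\sin^2\theta}$.

We choose TM light at $\theta=30^\circ$, for which $\chi=60^\circ$ and $\bm b$ lies along $y$, the rotation axis of the chip. The atoms are transported in TE light, and the polarization is turned once the mirror has stopped. By Eq.~\eqref{eq:rho}, the fringes keep about half of their depth or more during this step. At the end $\rho=-r_p=-0.988\,e^{0.329i}$ and $q=1.0228\times10^{-2}$ nm$^{-1}$. The fringes are 614 nm apart, and
\begin{equation}
z_1=\frac{\pi-\arg r_p}{q}=275\ \text{nm},\qquad 2d=3.6\ \text{nm}.
\end{equation}

We take a power $P=2$ W and a waist $w_0=40\ \mu$m. This focus is tighter than the 150 $\mu$m of Ref.~\cite{Gerent2026}, because we want a stiff trap from which atoms do not escape. With a scalar polarizability $\alpha_s=687$ a.u.\ \cite{Arora2012}, $U_i=\alpha_sP/(\pi\epsilon_0cw_0^2)=h\times2.56$ MHz and $V=h\times5.06$ MHz. The spring constant, trap frequency and rms width of the ground state are
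\begin{align}
K&=Vq^2/2=h\times265\ \text{Hz/nm}^2,\notag\\
\nu_z&=\sqrt{K/m}/2\pi=175\ \text{kHz},\\
\sigma&=\sqrt{h\nu_z/2K}=18.2\ \text{nm}.\notag
\end{align}
The peak light shift is $U_{\max}=h\times7.6$ MHz and the transverse frequencies are 1.3 and 1.5 kHz. The gravitational sag is below 0.1 $\mu$m, so the chip wire can be off during the measurement.

At the antinode the force is $4c_4/z_1^5=h\times806$ Hz/nm. Averaging over the wave packet increases it by about 14\% (section \ref{sec:sens}), which gives
\begin{equation}
\Delta\nu\simeq3.3\ \text{kHz}.
\end{equation}
The second and third fringes contribute only 0.5\% of this signal.

Other distances are reached by changing $\theta$ and $\gamma$. For example, $\theta=55^\circ$ and $\gamma=45^\circ$ give $z_1=463$ nm, $2d=2.8$ nm and $\Delta\nu\simeq0.17$ kHz. We prefer the TM point because $d$ is stationary there with respect to both the polarization and the field direction.

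Since $-c_4/z^4$ is unbounded below, the trapped levels are strictly metastable. We define them by placing a hard wall at a point $z_w$ under the barrier, and check that it does not affect Eq.~\eqref{eq:main}. For a normalized axial wave function $\psi$, the wall exerts the force $f_w=\hbar^2\psi'(z_w)^2/2m$. Suppose that the potential exceeds the energy by at least $\Delta=\hbar^2\kappa^2/2m$ on $[z_w,z_w+L]$. Sturm comparison gives $|\psi(z)|\geq|\psi'(z_w)|\sinh[\kappa(z-z_w)]/\kappa$ on this interval, and normalization then implies
\begin{equation}
f_w\leq\frac{4\kappa\Delta}{\sinh2\kappa L-2\kappa L}.
\end{equation}
Measured from the bottom of the optical lattice, the total potential is $h\times0.66$ MHz at both 110 and 190 nm, and larger in between. The ground state lies at $h\times0.03$ MHz. Allowing for the translations $\pm d$, we may take $\Delta=h\times0.55$ MHz and $L=80$ nm. Then $\kappa L=7.8$ and $f_w<10^{-4}\bar f_1$. The barriers between fringes are much higher and wider.

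\subsection{Sensitivity of the CP coefficient}\label{sec:sens}

The optical power is absent from the conversion of $\Delta\nu$ into $\bar f$. It enters only when $\bar f$ is compared with a force law, through the position and width of the wave packet. We now show that this dependence is weak.

Let $u=z-z_1$, and let $f,f',\dots$ denote the force and its derivatives at $z_1$. We expand to second order in
\begin{equation}
\beta=\frac{f}{Kz_1}=0.0111,\qquad \zeta=\frac{\sigma^2}{z_1^2}=0.00438 .
\end{equation}
We set $\xi=0$, since the average over $\xi$ changes $\bar f$ only by the fraction $5d^2/z_1^2=2\times10^{-4}$.

The third and fourth cumulants of $u/z_1$ are of order $\beta\zeta^2$ and $\zeta^3$. To our order, the density is thus a Gaussian of mean $\bar u$ and variance $v$. The variance follows from the mean curvature $K(1-q^2\sigma^2/2)+f'$. The mean follows from the force balance $K\avg{\sin qu}/q=-\avg{f}$. We obtain
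\begin{align}
v&=\sigma^2\left(1+\frac{q^2\sigma^2}4-\frac{f'}{2K}\right),\notag\\
\bar u&=-\frac1K\left(f-\frac{ff'}K+\frac{\sigma^2f''}2+\frac{q^2\sigma^2f}2\right),\label{eq:moments}\\
\bar f&=f+f'\bar u+\frac{f''}2(v+\bar u^2)+\frac{f'''}2\bar u\sigma^2+\frac{f''''}8\sigma^4 .\notag
\end{align}
These expressions hold for any force that varies on the scale $z_1$. Since $K\propto P$ and $\sigma^2\propto P^{-1/2}$, the mean force tends to the local force $f(z_1)$ as a series in $P^{-1/2}$. Extrapolating to this limit requires only power ratios.

For $f=4c_4/z^5$, Eqs.~\eqref{eq:moments} give $\bar f_1=4c_4G/z_1^5$ with
\begin{align}
G={}&1+5\beta+15\zeta+40\beta^2\notag\\
&+\tfrac12\left(435+5Q^2\right)\beta\zeta+\left(210+\tfrac{15}4Q^2\right)\zeta^2 ,\label{eq:G}
\end{align}
where $Q=qz_1=2.81$. The successive orders are $G=1+0.121+0.021$. In analyzing data, $G$ should be taken from the one-dimensional Schr\"odinger equation, without truncation. Here we need only its logarithmic derivatives $g_\beta$ and $g_\zeta$ with respect to $\beta$ and $\zeta$. They are $(0.049,\,0.059)$ at first order and $(0.067,\,0.076)$ at second order. We round them up to $g_\beta=0.08$ and $g_\zeta=0.09$ to allow for the omitted orders. The dependence on $Q$ is negligible.

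Using $\beta\propto c_4K^{-1}z_1^{-6}$ and $\zeta\propto K^{-1/2}z_1^{-2}$, we have
\begin{align}
\frac{\delta\Delta\nu}{\Delta\nu}={}&\frac{\delta d}d+(1+g_\beta)\frac{\delta c_4}{c_4}-\left(g_\beta+\frac{g_\zeta}2\right)\frac{\delta K}K\notag\\
&-(5+6g_\beta+2g_\zeta)\frac{\delta z_1}{z_1},
\end{align}
that is,
\begin{equation}\label{eq:sens}
\frac{\delta c_4}{c_4}=0.93\left(\frac{\delta\Delta\nu}{\Delta\nu}-\frac{\delta d}d\right)+0.116\frac{\delta K}K+5.24\frac{\delta z_1}{z_1}.
\end{equation}
An intensity error is thus divided by almost nine before it reaches $c_4$. The suppression grows with the depth of the trap. A tunneling measurement cannot use this freedom, because its depth must stay low enough for the atoms to leave.

\section{Discussion of an experimental implementation}\label{sec:exp}

We first propagate the calibration errors through Eq.~\eqref{eq:sens}. We then estimate the smaller terms of the budget, which are specific to the spin measurement.

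\subsection{Uncertainty on the CP coefficient}\label{sec:budget}

We take the instrumental uncertainties of Ref.~\cite{Gerent2026}: $\delta\theta=423\ \mu$rad, $\delta w_0/w_0=4\times10^{-3}$, and either $\delta P/P=6\times10^{-2}$ (commercial meter) or $2\times10^{-3}$ (NIST calibration). As in that work, independent contributions are added in quadrature.

Since $K\propto P/w_0^2$, the two cases give $\delta K/K=6.05\times10^{-2}$ and $8.2\times10^{-3}$. The corresponding relative errors on $c_4$ are $\epsilon_P=7.0\times10^{-3}$ and $0.95\times10^{-3}$.

The angle acts on $d\propto\tan2\theta/\cos\theta$, on $K\propto\cos2\theta\cos^2\theta$ and on $z_1$. With $\partial_\theta\arg r_p=0.19$,
\begin{align}
\partial_\theta\ln d&=4/\sin4\theta+\tan\theta=5.20,\notag\\
\partial_\theta\ln K&=-2\tan2\theta-2\tan\theta=-4.62,\\
\partial_\theta\ln z_1&=\tan\theta-(\partial_\theta\arg r_p)/Q=0.51 .\notag
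\end{align}
The effects of $d$ and $z_1$ partly cancel in Eq.~\eqref{eq:sens}, leaving $\epsilon_\theta=2.7\,\delta\theta=1.1\times10^{-3}$.

Our method needs one additional input, the constant $\eta$. Equation \eqref{eq:eta} gives $\partial\ln|\eta_D|/\partial\ln R=-12$, so the measured $R$ fixes $\eta_D$ to $2\times10^{-4}$. We assume $\delta\eta/\eta=10^{-3}$, which requires the 2\% correction from other transitions to be known to 5\% of its value. This constant is independent of the surface and has to be determined only once.

\begin{table}[t]
\caption{Projected relative uncertainty on $c_4$, in units of $10^{-3}$. Both methods assume a clean, flat mirror of known index.}\label{tab:budget}
\begin{ruledtabular}
\begin{tabular}{lcc}
Source & $\delta P/P=6\%$ & $\delta P/P=0.2\%$\\
\hline
Power and waist & 7.0 & 0.95\\
Angle & 1.1 & 1.1\\
Atomic constant $\eta$ & 0.93 & 0.93\\
Temperature and density & 0.4 & 0.4\\
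Frequency noise and offsets & 0.2 & 0.2\\
\hline
Total, spin precession & 7.2 & 1.8\\
Total, tunneling \cite{Gerent2026} & 100 & 17\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:budget} collects these terms and those of section \ref{sec:other}. The totals are
\begin{equation}
\frac{\delta c_4}{c_4}\simeq0.7\%\quad\text{and}\quad0.2\%,
\end{equation}
about 14 and 9 times smaller than for tunneling. With a commercial meter, spin precession already does better than tunneling with a metrological one. The mean force itself depends only on $\theta$, $\eta$ and the frequency. Its uncertainty is 0.24\%, whatever the power calibration.

\subsection{Additional shifts and losses}\label{sec:other}

We consider $N=100$ atoms per fringe at a temperature $T=1\ \mu$K, and $T_R=5$ ms. The gas need not be condensed. Its peak density is $n_0=2.7\times10^{14}$ cm$^{-3}$.

\textbf{Temperature and density}:\\
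These leave Eq.~\eqref{eq:main} intact, but they change $G$. Transverse motion lowers the mean intensity by the fraction $k_BT/U_{\max}=2.7\times10^{-3}$, which shifts $c_4$ by $3\times10^{-4}$. The interaction energy per atom is $E_{\rm int}=4\pi\hbar^2a_sn_0/(2^{3/2}m)=h\times0.7$ kHz, with $a_s=5.3$ nm. A relative increase $x$ of the axial width costs $h\nu_zx^2-E_{\rm int}x$. The variance therefore grows by $E_{\rm int}/h\nu_z=4\times10^{-3}$, which shifts $c_4$ by $3\times10^{-4}$. Excited axial levels have a population close to $e^{-8}$ and add less than $10^{-4}$. These shifts can be corrected, and we keep $4\times10^{-4}$, more than half of their sum, as the uncertainty.

\textbf{Projection noise}:\\
Each fringe yields its frequency to $1/(2\pi T_R\sqrt N)=3.2$ Hz per shot, and Eq.~\eqref{eq:diff} multiplies this by $\sqrt6$. After $10^3$ shots the error is 0.25 Hz. We double it to allow for reduced contrast and detection noise. Field noise is common to the three fringes, and a level of 10 $\mu$G keeps the Ramsey phases within 0.5 rad of their working point. The fringes can be read separately after the sequence: a gradient of 100 G/cm separates their $|1,0\rangle\to|2,1\rangle$ lines by 4 kHz.

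\textbf{Beam and field imperfections}:\\
A Gaussian beam departs from Eq.~\eqref{eq:rigid} in two ways. Its envelope exerts a normal force $4U_{\max}z\sin^2\theta/w_0^2$. It also has a longitudinal field of relative amplitude $2r/(k_0w_0^2)$ at a distance $r$ from its axis in the plane of incidence \cite{Lax1975}. At the focus this field is in quadrature with the transverse one. To first order it offsets the TM spin and intensity patterns without changing their modulation amplitudes, so the relative change of $d$ is of order $(k_0w_0)^{-2}=2\times10^{-5}$.

Both effects give frequency offsets linear in $z$, of order $10^2$ Hz in the third fringe, which Eq.~\eqref{eq:diff} rejects. The rejection is limited by the differences in $\avg{\cos qu}$ and in mean intensity between fringes. These are about $10^{-3}$ if the temperatures agree within 30\%.

A TE amplitude of $3\times10^{-3}$ and a field misalignment of 3 mrad act only at second order. They give scale errors near $10^{-5}$ and offsets of a few Hz common to all fringes. A residual magnetic gradient of 0.1 G/cm acts through the displacement $|\bar u|\simeq3.5$ nm and gives 0.05 Hz. A field curvature of 10 G/cm$^2$ gives the same amount.

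We allow 0.5 Hz for all these offsets, and hence 0.7 Hz with the noise. This is an order-of-magnitude estimate, but an offset five times larger would still leave the total below 0.2\%. It can be tested in two ways: $\Delta\nu$ must vanish for three fringes far from the mirror, and it must vanish in TE light, where $d=0$.

\textbf{Losses and decoherence}:\\
Thermal currents in a film of thickness $\ell$, conductivity $\sigma_e$ and temperature $T_s$ produce the magnetic noise \cite{Varpula1984}
\begin{equation}
S_B=\frac{\mu_0^2\sigma_ek_BT_s\,\ell}{8\pi z(z+\ell)}.
\end{equation}
For 150 nm of gold at 300 K, $S_B=1.5\times10^{-20}$ T$^2$/Hz in the first fringe. Spin flips and dephasing then occur at a rate of order $(\mu_B/\hbar)^2S_B/4\simeq30$ s$^{-1}$. This sets our choice of $T_R$ and calls for a thin mirror. Photon scattering (1.3 s$^{-1}$) and three-body loss (3 s$^{-1}$ at the peak density, with the thermal coefficient of Ref.~\cite{Burt1997}) are slower. The film absorbs 48 mW, which heats a silicon substrate by about 3 K.

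\section{Conclusion and Outlook}

We have shown that a linearly polarized beam reflected by any planar mirror separates opposite Zeeman states by a length that is independent of the power and of the mirror. Spin precession therefore gives an absolute measurement of the mean atom-surface force. For the surface model and calibration errors of Ref.~\cite{Gerent2026}, the projected uncertainty on $c_4$ falls from 10\% to 0.7\%, or from 1.7\% to 0.2\%.

These figures describe the method on an ideal surface. Three further points matter on a real one, and they apply to tunneling as well.

First, the distance $z_1$ depends on the reflection phase. By Eq.~\eqref{eq:sens}, an error of 0.1 nm, or 1 mrad of phase, would raise our best total to 0.3\%. The 1 nm estimated in Ref.~\cite{Wolf2007} for roughness and wavefront errors would contribute 1.9\%. Reaching the totals of Table \ref{tab:budget} thus requires a smooth and well characterized film, with little scattered light.

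Second, $\bar f$ includes the electrostatic forces of patches and adsorbates \cite{McGuirk2004,Balland2024}. Our method does not separate them from the CP force.

Third, 275 nm lies in the crossover region, where $c_4$ is only an effective coefficient. The same holds at the working point of Ref.~\cite{Gerent2026}, where equating the optical and CP forces puts the top of the barrier near 0.30 $\mu$m. Equation \eqref{eq:main} assumes no power law, however, so the measured force can be compared directly with a full calculation for the real material. A force half as large as in our model would raise the frequency term of the budget only to $4\times10^{-4}$.

Because Eq.~\eqref{eq:d} holds for any angle and linear polarization that produce fringes, the measurement can be repeated along the rotation transport. This would map the force across the crossover, on metallic or dielectric mirrors, with the same absolute scale.

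\end{document}
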